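\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[cm]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{List edge-colouring and list total colouring of graphs with no nearly regular subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the list edge chromatic number and the list total chromatic number of graphs whose maximum degree $\Delta$ is only slightly larger than their maximum average degree. For a simple graph on $n$ vertices, with $\Delta$ large, a difference of $\Delta^{7/8}(\log n)^{1/8}\log^3\Delta$ ensures that these numbers are $\Delta$ and $\Delta+1$. In particular, the List Edge Colouring Conjecture holds whenever the maximum average degree is at most $(1-\epsilon)\Delta$ and $\Delta$ is large and at least $(\log n)^{1+\epsilon}$. The factor $1-\epsilon$ cannot be replaced by $1$, and the theorem of Borodin, Kostochka and Woodall (1997) requires maximum average degree $O(\sqrt{\Delta})$. The result extends to multigraphs of moderate multiplicity, and for ordinary total colouring there is no dependence on $n$.
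\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ needs at least $\Delta$ colours for its edges, and at least $\Delta+1$ if the vertices are to be coloured too. These bounds are often attained when $\Delta$ is large compared with some measure of the density of the graph. For simple $k$-degenerate graphs, the first is attained when $\Delta\geq 2k$ (Vizing \cite{vizing65}) and the second when $\Delta\geq 4k+3$ (Isobe, Zhou and Nishizeki \cite{isobe07}).

Much weaker hypotheses are believed to suffice. Vizing \cite{vizing68} conjectured that an edge-critical simple graph with edge chromatic number $\Delta+1$ has average degree greater than $\Delta-1$, and Goldberg \cite{goldberg84} made a related conjecture for multigraphs. The known lower bound for simple graphs is about $3\Delta/4$ (Cao and Chen \cite{cao21}); see \cite{chen26} for recent work on multigraphs.

The List Edge Colouring Conjecture predicts that nothing changes when each edge must take its colour from a list of its own, but the exact results for lists are far weaker. In their work on the parameterised complexity of list problems, Meeks and Scott proved the following theorem.

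\begin{thm}[\cite{meeks16}]
A simple graph of treewidth at most $k$ and maximum degree $\Delta\geq(k+2)2^{k+2}$ has list edge chromatic number $\Delta$ and list total chromatic number $\Delta+1$.
\end{thm}

A quadratic bound on $\Delta$ is in fact enough (Bruhn, Lang and Stein \cite{bruhn16}). More generally, the same conclusion holds whenever the maximum average degree is at most about $\sqrt{2\Delta}$ (Borodin, Kostochka and Woodall \cite{borodin97}). All of these proofs find a bipartite subgraph that can be coloured last, and this approach does not reach beyond the square root.

In Section \ref{main-section} we raise the threshold from about $\sqrt{2\Delta}$ to $(1-o(1))\Delta$, for all simple graphs with at most $\exp(\Delta/\log^{25}\Delta)$ vertices. This is asymptotically best possible, as a $\Delta$-regular graph of odd order has no edge-colouring with $\Delta$ colours. In Section \ref{width} we deduce asymptotically optimal degree conditions in terms of degeneracy and treedepth.

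The restriction on the number of vertices is used at a single step of the proof, and it is not needed for ordinary colourings. We have not been able to remove it for lists, so our theorem does not contain the results above when $\Delta$ is fixed and the graph is very large.

The rest of this section gives the definitions and the probabilistic tools that we need.

\subsection{Problems considered}

Graphs are finite and have no loops, but may have parallel edges unless they are called simple. We write $\Delta(G)$ for the maximum degree of $G$, and $\mu(G)$ for the largest number of edges joining two vertices. Logarithms are natural.

An edge-colouring is \emph{proper} if edges with a common endpoint have different colours. A \emph{proper total colouring} also colours the vertices, so that adjacent vertices differ and each edge differs from both of its endpoints. The least numbers of colours in such colourings are $\chi'(G)$ and $\chi_T(G)$.

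The \emph{list edge chromatic number} $\ch'(G)$ is the least $c$ such that, whenever each edge $e$ has a list $L_e$ of $c$ colours, some proper edge-colouring takes every colour from the appropriate list. The \emph{list total chromatic number} $\ch_T(G)$ is defined in the same way, with lists on both vertices and edges. Clearly
\begin{equation}
\ch'(G)\geq\chi'(G)\geq\Delta(G)\qquad\text{and}\qquad \ch_T(G)\geq\chi_T(G)\geq\Delta(G)+1.
\label{trivial}
\end{equation}

\subsection{Maximum average degree}

The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a non-empty subgraph of $G$. By repeatedly removing a vertex of minimum degree, we can order $V(G)$ so that every vertex has at most $\mad(G)$ earlier neighbours. We also use a theorem of Hakimi.

\begin{lma}[\cite{hakimi65}]
Every graph $G$ has an orientation in which all in-degrees are at most $\lceil\mad(G)/2\rceil$.
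\label{orientation}
\end{lma}

An oriented edge is directed from its \emph{tail} to its \emph{head}. We write $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree of $v$.

\subsection{Probabilistic tools}

We write $x=y\pm z$ to mean $|x-y|\leq z$. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We need standard forms of the Chernoff bound and the Lov\'asz Local Lemma (see \cite{molloy02}).

\begin{lma}
Let $X$ be a sum of independent random variables with values in $[0,b]$, and suppose that $\mathbb{E}X\leq M$ and $0<\delta\leq1$. Then $\mathbb{P}(|X-\mathbb{E}X|>\delta M)\leq 2\exp(-\delta^2M/(3b))$.
\label{chernoff}
\end{lma}

\begin{lma}
Suppose that each of finitely many events has probability at most $p$, and is mutually independent of all but at most $D$ of the others, where $D\geq 1$ and $4pD\leq1$. Then with positive probability none of the events occurs.
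\label{lll}
\end{lma}

\section{List Edge-Colouring and List Total Colouring}
\label{main-section}

Our main theorem is as follows.

\begin{thm}
There is a constant $\Delta_0$ with the following property. If $G$ is a graph on $n$ vertices, with maximum degree $\Delta\geq\Delta_0$ and multiplicity $\mu$, and
$$\mad(G)\leq\Delta-(\mu\log n)^{1/8}\Delta^{7/8}\log^3\Delta,$$
then $\ch'(G)=\Delta$ and $\ch_T(G)=\Delta+1$.
\label{main}
\end{thm}

The same argument gives a result on ordinary colourings that holds for graphs of any order.

\begin{thm}
If $G$ has maximum degree $\Delta\geq\Delta_0$ and multiplicity $\mu$, and $\mad(G)\leq\Delta-\mu^{1/8}\Delta^{7/8}\log^3\Delta$, then $\chi_T(G)=\Delta+1$ and $\chi'(G)=\Delta$.
\label{ordinary}
\end{thm}

We deduce both from Theorem \ref{technical}, which colours the graph from any lists that can be split evenly between a suitable number of classes of colours.

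\subsection{Background}

The \emph{List Edge Colouring Conjecture} states that $\ch'(G)=\chi'(G)$ for every graph $G$. It is known for bipartite graphs (Galvin \cite{galvin95}), for regular planar graphs with $\chi'(G)=\Delta(G)$ (Ellingham and Goddyn \cite{ellingham96}), for complete graphs of odd order (H\"aggkvist and Janssen \cite{haggkvist97}) and for some of even order (see Jafari \cite{jafari26}).

Kahn \cite{kahn96,kahn00} showed that the conjecture holds asymptotically, and Molloy and Reed \cite{molloy00} proved that $\ch'(G)\leq\Delta+O(\sqrt{\Delta}\log^4\Delta)$ for simple graphs. These last results rely on having many spare colours at every vertex, whereas in Theorem \ref{main} a vertex of maximum degree may have none. The corresponding conjecture for total colourings, that $\ch_T(G)=\chi_T(G)$, has recently been disproved by Noel \cite{noel26}.

Our main tool is the argument behind Galvin's theorem. A \emph{ranking} of a graph assigns to each edge $e$ at each vertex $v$ a non-negative integer $r_v(e)$, so that different edges at $v$ receive different integers.

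\begin{lma}[\cite{galvin95}]
Let $B$ be a bipartite graph with a ranking, and suppose that $|L_e|>r_u(e)+r_v(e)$ for every edge $e=uv$. Then $B$ has a proper edge-colouring from these lists.
\label{galvin}
\end{lma}
\begin{proof}
Take the colours one at a time. For the colour $c$, consider the uncoloured edges whose lists contain $c$, and let each vertex prefer edges of smaller rank. By the Gale--Shapley theorem these edges contain a stable matching, which we colour with $c$.

If $c\in L_e$ and $e=uv$ is still uncoloured after this step, then at one of its ends some edge of smaller rank has just been coloured. At most $r_u(e)+r_v(e)$ edges can play this role, and each does so at most once. Hence $e$ is coloured before its list runs out.
\end{proof}

We also need two consequences of the max-flow min-cut theorem and the integrality of network flows (see \cite{schrijver03}).

\begin{lma}
Let $\Phi$ be an oriented bipartite graph, and let $U$ be a set of its vertices such that $d^+(v)-d^-(v)\geq2E$ for all $v\in U$. Suppose that $g:U\to\mathbb{Z}$ satisfies $g(v)=d(v)/2\pm E$. Then $\Phi$ has a spanning subgraph in which every $v\in U$ has degree $g(v)$.
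\label{degrees}
\end{lma}
\begin{proof}
We look for real numbers $y_e\in[-1/2,1/2]$ such that $\sum_{e\ni v}y_e=g(v)-d(v)/2$ for all $v\in U$. Regard $y_e$ as a flow along $e$ from the first vertex class to the second. We then need a flow in an undirected network with all capacities $1/2$, in which each vertex of $U$ has a prescribed net outflow of absolute value at most $E$, and the other vertices are unconstrained.

Summing $d^+(v)-d^-(v)$ shows that at least $2E|S|$ edges leave any set $S\subseteq U$, so such a flow exists. The numbers $y_e+1/2$ lie in $[0,1]$ and sum to $g(v)$ at each $v\in U$. As the incidence matrix of a bipartite graph is totally unimodular, they can be replaced by zeros and ones.
\end{proof}

We call two elements of $\{0,1\}^s$ \emph{adjacent} if they differ in exactly one coordinate.

\begin{lma}
Let $x_i$, for $i\in\{0,1\}^s$, be integers with sum zero. Then there are integers $f(i,j)=-f(j,i)$, defined for adjacent $i$ and $j$, such that $\sum_jf(i,j)=x_i$ for every $i$, and $|f(i,j)|\leq\max_h|x_h|$.
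\label{cube}
\end{lma}
\begin{proof}
Let $X=\max_h|x_h|$ and $S\subseteq\{0,1\}^s$, and put $t=\min\{|S|,2^s-|S|\}$. At least $t$ edges of the cube leave $S$, by the edge-isoperimetric inequality, while $|\sum_{i\in S}x_i|\leq Xt$. So the required flow exists when every edge has capacity $X$.
\end{proof}

\subsection{Results and Proofs}

We shall divide the colours into $m$ classes and the edges into $m$ bipartite graphs, and apply Lemma \ref{galvin} to each graph with its own class of colours. Splitting colours at random is a standard device, and decompositions into regular bipartite graphs were used for ordinary edge-colouring by Ferber and Jain \cite{ferber20}. The difficulty here is that the number of colours of a list in one class fluctuates, and there are no spare colours to cover the shortfall.

To overcome this, we choose a set $R$ of edges to be ranked last at their tails and first at their heads. Each of these edges has ranks that fit its own list exactly. Since every vertex has more out-edges than in-edges, the edges of $R$ occupy more of the last positions than of the first, and the difference leaves room for the fluctuations on all the other edges. Ranking an edge low at one end and high at the other is the basis of \cite{galvin95,borodin97}. The new steps are the choice of $R$, by one flow through all the classes at once, and the exact adjustment of degrees that follows it.

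We begin by fixing parameters. Let $\Delta$ be a large integer, let $\mu,\nu\geq1$, and set
$$\lambda=\log\Delta,\qquad\eta=(\mu\nu/\Delta)^{1/8}\lambda^3,\qquad\delta=\eta/\lambda^2.$$
Suppose that $\eta<1$. Let $m=2^s$ be the power of two for which $q=\Delta/m$ satisfies
$$\nu\eta^{-6}\lambda^{16}\leq q<2\nu\eta^{-6}\lambda^{16},$$
and put
$$F=\lceil\nu\eta^{-3}\lambda^9\rceil,\qquad J=\lceil\nu\eta^{-4}\lambda^{10}\rceil,\qquad K=q/J.$$
Since $\Delta=\mu\nu\eta^{-8}\lambda^{24}$, we have $m>\mu\eta^{-2}\lambda^8/2$. It follows that
\begin{equation}
F^2\geq\nu\lambda^2q/2,\qquad\eta J\geq\lambda F/2,\qquad\delta^2K\geq\lambda^2/2,\qquad\delta^2m\geq\lambda^2\mu.
\label{params}
\end{equation}
In particular $F\leq J\leq\delta q$ and $\delta^2\Delta\geq\lambda^2\mu J$. Note also that $s\leq2\lambda$.

We refer to the elements of $I=\{0,1\}^s$ as \emph{indices}. A partition $(C_i)_{i\in I}$ of the colours is \emph{even} if $|L\cap C_i|=q\pm(F-1)$ for every list $L$ and every index $i$. To treat both problems together, we set $\iota=0$ for edge-colouring and $\iota=1$ for total colouring.

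\begin{thm}
Let $\Delta$ be sufficiently large, and let $G=(V,E)$ be a graph with $\Delta(G)\leq\Delta$, $\mu(G)\leq\mu$ and $\mad(G)\leq(1-\eta)\Delta$. Suppose that every edge, and also every vertex if $\iota=1$, has a list of $\Delta+\iota$ colours. If the colours have an even partition, then $G$ has a proper edge-colouring (if $\iota=0$) or a proper total colouring (if $\iota=1$) from these lists.
\label{technical}
\end{thm}

We prove this by means of four propositions, throughout which $G$, the lists and an even partition $(C_i)_{i\in I}$ are fixed. Order $V$ so that each vertex has at most $(1-\eta)\Delta$ earlier neighbours, and orient $G$ as in Lemma \ref{orientation}. Now attach new leaves, by edges directed towards the leaves, until every vertex of $V$ has degree exactly $\Delta$. Each new edge receives a copy of one of the existing lists, and the leaves themselves will not be coloured. Every edge then has its tail in $V$, and every $v\in V$ satisfies
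\begin{equation}
d^-(v)\leq(1/2-\eta/3)\Delta\qquad\text{and}\qquad d^+(v)\geq(1/2+\eta/3)\Delta.
\label{inout}
\end{equation}

Our first random choices are made at the vertices, including the leaves. Independently for every vertex $u$ and index $i$, choose a \emph{side} $\sigma_i(u)\in\{0,1\}$ uniformly, and \emph{mark} $u$ for $i$ with probability $\delta$. Then choose $\tau(u)$ uniformly from the indices for which $u$ is marked, or from all of $I$ if there are none. By symmetry, $\tau(u)$ is uniform on $I$. When $\iota=1$, the vertex $u$ will receive a colour from $C_{\tau(u)}$. An edge \emph{crosses} $i$ if $\sigma_i$ takes different values at its ends, so the edges crossing $i$ form a bipartite graph.

For an edge $e$ with tail $v$, define
$$\ell_i(e)=\begin{cases}|L_e\cap C_i|-\iota&\text{if }i=\tau(v),\\|L_e\cap C_i|&\text{otherwise.}\end{cases}$$
Thus $\ell_i(e)=q\pm F$ and $\sum_i\ell_i(e)=\Delta$. Set
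$$P=\lfloor q\rfloor-J,\qquad Z=\Delta-mP,\qquad T=J-2F.$$
A \emph{slot} is a pair $(i,p)$, where $i\in I$ and $p$ is an integer with $P\leq p<P+2J$. The edge $e$ \emph{fits} this slot if $p<\ell_i(e)$. Since $P\leq\ell_i(e)\leq P+2J$, every edge fits exactly $\sum_i(\ell_i(e)-P)=Z$ slots.

For $v\in V$ and a slot $y$, let $w_v(y)\in[0,1]$ be the proportion of the out-edges of $v$ that fit $y$. For a set $Y$ of slots, let $w_v(Y)=\sum_{y\in Y}w_v(y)$. By the previous paragraph,
\begin{equation}
\sum_yw_v(y)=Z.
\label{total}
\end{equation}
Call $y$ \emph{light} at $v$ if $w_v(y)\leq1/2$, and \emph{heavy} otherwise. The \emph{test sets} at $v$ are the single slots and the set of all slots that are light at $v$.

\begin{prop}
The choices at the vertices can be made so that the following hold for every $v\in V$.
\begin{enumerate}
\item[(A1)] Each edge with tail $v$ crosses $(1\pm\delta)m/2$ indices.
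\item[(A2)] The vertex $v$ is marked for $\tau(v)$, and fewer than $q-F$ of its earlier neighbours $u$ have $\tau(u)=\tau(v)$.
\item[(A3)] For all adjacent indices $i$ and $j$, the number of out-edges of $v$ that cross $i$ is $d^+(v)/2\pm\delta\Delta$, and the number that cross both $i$ and $j$ is $d^+(v)/4\pm\delta\Delta$. The same holds for in-edges, with $d^-(v)$ in place of $d^+(v)$.
\item[(A4)] For every test set $Y$ at $v$, the number of pairs $(e,(i,p))$ such that $e$ is an out-edge of $v$, $(i,p)\in Y$, $e$ fits $(i,p)$, $e$ crosses $i$, and the head of $e$ is not marked for $i$, is
$$(1-\delta)d^+(v)w_v(Y)/2\pm\delta\Delta\max\{1,w_v(Y)\}.$$
\end{enumerate}
\label{vertex-choices}
\end{prop}
\begin{proof}
The probability that $v$ is marked for no index is at most $e^{-\delta m}$. Now condition on all the choices made at $v$; these determine $w_v$ and the test sets at $v$. Each quantity in the statement is then a sum of independent random variables, to which we apply Lemma \ref{chernoff}.

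In (A1) we take $b=1$ and $M=m/2$. In (A2) the expected number of neighbours in question is at most $(1-\eta)q$, and we take $b=1$ and $M=q$, noting that $(1-\eta)q+\delta q<q-F$. In (A3) there is one variable for each neighbour of $v$, and we take $b=\mu$ and $M=\Delta$. In (A4) there is one variable for each pair consisting of a neighbour and an index, and we take $b=2J\mu$ and $M=\Delta\max\{1,w_v(Y)\}$.

By (\ref{params}), each estimate fails with probability $e^{-\Omega(\lambda^2)}$. There are $\Delta^{O(1)}$ estimates for each $v$, and they depend only on the choices at $v$ and its neighbours. The result therefore follows from Lemma \ref{lll}.
\end{proof}

Fix such choices. Next, independently for each edge $e$, choose
\begin{itemize}
\item an \emph{index} $\beta(e)$, uniformly from those that $e$ crosses;
\item an index $\beta'(e)$, uniformly from the $s$ indices adjacent to $\beta(e)$;
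\item an integer $p(e)$, uniformly from $\{P,\ldots,P+2J-1\}$.
\end{itemize}
We call $(\beta(e),p(e))$ the slot of $e$. The edge $e$ is \emph{movable} if it crosses $\beta'(e)$. It is \emph{eligible} if it fits its slot and its head is not marked for $\beta(e)$. For an eligible edge we define
$$a(e)=\ell_{\beta(e)}(e)-1-p(e),$$
so that $0\leq a(e)<J+F$.

\begin{prop}
The choices on the edges can be made so that the following hold for every $v\in V$.
\begin{enumerate}
\item[(B1)] For every test set $Y$ at $v$, the number of eligible out-edges of $v$ with slots in $Y$ is
$$\frac{d^+(v)w_v(Y)}{2Jm}+O(\delta K\max\{1,w_v(Y)\}).$$
\item[(B2)] For all $i$ and $a$, the number of eligible in-edges $e$ of $v$ with $\beta(e)=i$ and $a(e)=a$ is at most $d^-(v)/(2Jm)+O(\delta K)$.
\item[(B3)] For all $i$, the number of edges at $v$ with index $i$ is $q+O(\delta q)$.
\item[(B4)] For all adjacent $i$ and $j$, the number of movable out-edges $e$ of $v$ with $\beta(e)=i$ and $\beta'(e)=j$ is $d^+(v)/(2ms)+O(\delta q)$. The same holds for in-edges, with $d^-(v)$ in place of $d^+(v)$.
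\end{enumerate}
\label{edge-choices}
\end{prop}
\begin{proof}
If $e$ crosses $i$ then, by (A1), we have $\beta(e)=i$ with probability $(2+O(\delta))/m$. So $e$ has any given slot $(i,p)$ with probability $(1+O(\delta))/(Jm)$. Note that $\Delta/(Jm)=K$.

The expectation in (B1) now has the stated form by (A4). The same is true in (B3) and (B4) by (A3). For (B2) we use (A3) and the fact that, for each edge crossing $i$, at most one value of $p(e)$ gives $a(e)=a$.

Each quantity is a sum of independent indicator variables. We apply Lemma \ref{chernoff}, with $M$ a constant multiple of $K\max\{1,w_v(Y)\}$ in (B1), of $K$ in (B2), and of $q$ in (B3) and (B4). By (\ref{params}), each estimate fails with probability $e^{-\Omega(\lambda^2)}$. The $\Delta^{O(1)}$ estimates for $v$ depend only on the edges at $v$, so Lemma \ref{lll} applies again.
\end{proof}

Fix these choices too. We now select the edges that will take the extreme ranks. Although all the estimates so far are approximate, the number of edges selected at each vertex must be exact.

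\begin{prop}
There is a set $R$ of eligible edges with the following properties.
\begin{enumerate}
\item[(R1)] Every $v\in V$ is the tail of exactly $Z$ edges of $R$, and these have different slots.
\item[(R2)] For every vertex $u$ and index $i$, at most $T$ edges of $R$ have head $u$ and index $i$, and these have different values of $a(e)$.
\end{enumerate}
\label{extreme}
\end{prop}
\begin{proof}
Construct a network with the following arcs:
\begin{itemize}
\item from the source to each $v\in V$, with capacity $Z$;
\item from $v$ to a node $(v,y)$ for each slot $y$, with capacity $1$;
\item for each eligible edge $e$ with tail $v$, head $u$ and slot $y$, from $(v,y)$ to a node $[u,\beta(e),a(e)]$, with capacity $1$;
\item from each node $[u,i,a]$ to a node $[u,i]$, with capacity $1$;
\item from each node $[u,i]$ to the sink, with capacity $T$.
\end{itemize}
An integral flow of value $Z|V|$ gives the required set $R$. All capacities are integers, so it is enough to find a fractional flow of this value.

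Give each eligible out-edge of $v$ the weight
$$\left(1+\frac{\eta}{4}\right)\frac{2Jm}{d^+(v)}\leq\left(1+\frac{\eta}{4}\right)\frac{4}{K}.$$
For $u\in V$, it follows from (B2) and (\ref{inout}) that the total weight entering $[u,i,a]$ is at most
$$\left(1+\frac{\eta}{4}\right)\left(\frac{2d^-(u)}{\Delta}+O(\delta)\right)\leq\left(1+\frac{\eta}{4}\right)\left(1-\frac{2\eta}{3}+O(\delta)\right)\leq1-\frac{\eta}{3}.$$
The same bound holds when $u$ is a leaf, since $K$ is large. The total weight entering $[u,i]$ is thus at most $(1-\eta/3)(J+F)$, which is at most $T$ by (\ref{params}). So the capacities at the heads are respected, and will still be respected if some weights are reduced.

Now fix $v\in V$, and let $W(Y)$ be the total weight of its eligible out-edges with slots in $Y$. By (B1), every test set $Y$ satisfies
$$W(Y)=(1+\eta/4)w_v(Y)+O(\delta\max\{1,w_v(Y)\}).$$
It remains to show that
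\begin{equation}
\sum_y\min\{1,W(y)\}\geq Z,
\label{enough}
\end{equation}
as we can then reduce the weights so that they total exactly $Z$, with at most $1$ in each slot.

Let $Y_0$ be the set of light slots, and let $w_0=w_v(Y_0)$. Each light slot $y$ has $W(y)<1$, so together the light slots contribute $W(Y_0)$ to (\ref{enough}). This contribution is at least $w_0$ if $w_0\geq1$, and is at least $w_0-O(\delta)$ in any case. Each heavy slot $y$ has $W(y)\geq w_v(y)+\eta/10$, and so contributes at least $w_v(y)$. We distinguish three cases.
\begin{enumerate}
\item If $w_0\geq1$, then (\ref{enough}) follows at once from (\ref{total}).
\item If some heavy slot $y$ has $W(y)<1$, then it contributes at least $w_v(y)+\eta/10$. This outweighs the possible loss of $O(\delta)$ on the light slots, and again (\ref{enough}) follows from (\ref{total}).
\item Otherwise $w_0<1$, and every heavy slot contributes $1$. By (\ref{total}), the number of heavy slots is at least $Z-w_0>Z-1$. Since $Z$ is an integer, there are at least $Z$ of them.
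\end{enumerate}
This proves (\ref{enough}), and with it the proposition.
\end{proof}

Apart from its $Z$ out-edges in $R$, each vertex of $V$ has exactly $mP$ edges. We next share these equally between the indices.

\begin{prop}
The indices of some edges outside $R$ can be changed so that every edge still crosses its index, and so that the following holds. For every $v\in V$ and $i\in I$, exactly $P$ edges at $v$ have index $i$, not counting the edges of $R$ with tail $v$.
\label{balance}
\end{prop}
\begin{proof}
Before any change, let the number of edges in question be $P+x_i(v)$. Then $\sum_ix_i(v)=0$. By (R1) and (R2), at most $3J$ edges of $R$ at $v$ have any one index. As $J\leq\delta q$, it follows from (B3) that $x_i(v)=O(\delta q)$. Lemma \ref{cube} gives integers $f_v(i,j)=-f_v(j,i)=O(\delta q)$ such that $\sum_jf_v(i,j)=x_i(v)$.

For adjacent $i$ and $j$, let $\Phi$ be the graph formed by the movable edges $e\notin R$ with $\{\beta(e),\beta'(e)\}=\{i,j\}$. These graphs are edge-disjoint for different pairs $\{i,j\}$. Every edge of $\Phi$ crosses both $i$ and $j$, so $\Phi$ is bipartite and its edges may be given either index.

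Let $v\in V$. By (B4), the number of edges of $\Phi$ at $v$ with index $i$ is $d_\Phi(v)/2+O(\delta q)$. Let $g(v)$ be this number minus $f_v(i,j)$, so that $g(v)$ is also $d_\Phi(v)/2+O(\delta q)$. On the other hand, (B4) and (\ref{inout}) give
$$d_\Phi^+(v)-d_\Phi^-(v)\geq\frac{2\eta q}{3s}-O(\delta q)\geq\frac{\lambda\delta q}{3}-O(\delta q).$$
Since $\lambda$ is large, Lemma \ref{degrees} provides a subgraph of $\Phi$ with degree $g(v)$ at every $v\in V$. Give its edges index $i$, and give the other edges of $\Phi$ index $j$.

At each $v\in V$, this reduces the number of edges with index $i$ by $f_v(i,j)$, and the number with index $j$ by $f_v(j,i)$. Once we have done this for every adjacent pair, the number with index $i$ has been reduced by exactly $x_i(v)$.
\end{proof}

We can now colour the graph.

\begin{proof}[Proof of Theorem \ref{technical}]
If $\iota=1$, first colour the vertices of $V$ greedily in order, giving $v$ a colour from $L_v\cap C_{\tau(v)}$. This set has more than $q-F$ elements, so by (A2) the colouring can be made proper. Delete from the list of each edge the colours of its endpoints.

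Let $B_i$ be the bipartite graph formed by the edges that have index $i$ after Proposition \ref{balance} has been applied. The classes $C_i$ are disjoint, so it suffices to colour the edges of each $B_i$ from what remains of the sets $L_e\cap C_i$. Fix $i$, and call the edges of $B_i$ outside $R$ \emph{ordinary}.

We define a ranking of $B_i$. At a leaf, the only edge has rank $0$. Now let $v\in V$, and suppose that $t_v$ edges of $R\cap E(B_i)$ have head $v$. Then $t_v\leq T$, and there are exactly $P-t_v$ ordinary edges at $v$. Note that $1\leq T<P$.
\begin{enumerate}
\item The edges of $R\cap E(B_i)$ with head $v$ receive the ranks $0,\ldots,t_v-1$, in increasing order of $a(e)$. By (R2), each such edge has rank at most $a(e)$.
\item Any $T-t_v$ of the ordinary edges at $v$ receive the ranks $t_v,\ldots,T-1$. We say that these edges are \emph{promoted} at $v$.
\item The other $P-T$ ordinary edges at $v$ receive the ranks $T,\ldots,P-1$, as described below.
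\item Each edge $e\in R\cap E(B_i)$ with tail $v$ receives the rank $p(e)\geq P$. These ranks are different, by (R1).
\end{enumerate}
For the third step, take the graph of ordinary edges, and wherever an edge is promoted at a vertex, replace that endpoint by a new leaf. The result is bipartite and has maximum degree $P-T$. By K\H{o}nig's theorem it has a proper edge-colouring $\phi$ with colours $0,\ldots,P-T-1$. If $e$ is not promoted at $v$, its rank at $v$ is $T+\phi(e)$ when $\sigma_i(v)=0$, and $P-1-\phi(e)$ when $\sigma_i(v)=1$.

We check the hypothesis of Lemma \ref{galvin}, starting with an ordinary edge. If both of its ranks come from the third step, their sum is $P+T-1$. Otherwise one rank is less than $T$ and the other is less than $P$. So the sum is at most
$$P+T-1=\lfloor q\rfloor-2F-1,$$
while at least $q-(F-1)-2$ colours of $C_i$ remain in its list, as required.

Finally let $e\in R\cap E(B_i)$. Its ranks sum to at most $p(e)+a(e)=\ell_i(e)-1$. As $e$ is eligible, its head is not marked for $i$, and so by (A2) its head has not received a colour from $C_i$. The definition of $\ell_i(e)$ already allows for the colour of its tail. Hence at least $\ell_i(e)$ colours of $C_i$ remain in its list.

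Lemma \ref{galvin} therefore colours every $B_i$, and deleting the added leaves gives the required colouring of $G$.
\end{proof}

It remains only to find an even partition.

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis implies that $n\geq3$, so we may take $\nu=\log n$. Then $\mad(G)\leq(1-\eta)\Delta$, and in particular $\eta<1$. Given lists of size $\Delta+\iota$, place each colour in a uniformly random class, independently of the others.

For each list $L$ and index $i$, the expectation of $|L\cap C_i|$ is $q\pm1$. By Lemma \ref{chernoff} and (\ref{params}), the probability that $|L\cap C_i|$ differs from its expectation by more than $F/2$ is at most
$$2\exp\left(-\frac{F^2}{24q}\right)\leq2\exp\left(-\frac{\lambda^2\log n}{48}\right).$$
There are at most $n\Delta^2$ pairs $(L,i)$, so with positive probability the partition is even. Theorem \ref{technical} now gives $\ch'(G)\leq\Delta$ and $\ch_T(G)\leq\Delta+1$, and equality holds by (\ref{trivial}).
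\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
Take $\nu=1$, and let every list be $\{1,\ldots,\Delta+\iota\}$. A partition of this set into $m$ classes of sizes as equal as possible is even, so the result follows from Theorem \ref{technical} and (\ref{trivial}).
\end{proof}

\section{Degeneracy and Treedepth}
\label{width}

A graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$; this includes all simple graphs of treewidth at most $k$. A graph has \emph{treedepth} at most $k$ if there is a rooted forest on its vertex set, with at most $k$ vertices on each path from a root to a leaf, such that every edge of the graph joins a vertex to one of its ancestors.

Bruhn, Gellert and Lang \cite{bruhn18} conjectured that a simple graph of treewidth $k$ has $\chi'(G)=\Delta(G)$ whenever $\Delta(G)\geq k+\sqrt{k}$. In this section we prove an asymptotic form of this conjecture, for lists, in two situations.

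\begin{thm}
For every $\epsilon>0$ there is $\Delta_1$ with the following property. Let $G$ be a simple graph on $n$ vertices, with maximum degree $\Delta\geq\max\{\Delta_1,(1+\epsilon)k\}$, and suppose that either
\begin{enumerate}
\item $G$ is $k$-degenerate and $n\leq\Delta^{9/8}/\log^4\Delta$, or
\item $G$ has treedepth at most $k$ and $n\leq\exp(\Delta/\log^{25}\Delta)$.
\end{enumerate}
Then $\ch'(G)=\Delta$ and $\ch_T(G)=\Delta+1$. In the second case, $\chi_T(G)=\Delta+1$ without any restriction on $n$.
\label{width-thm}
\end{thm}

Complete graphs of odd order show that the factor $1+\epsilon$ cannot be replaced by a constant smaller than $1$. The theorem rests on two bounds for the maximum average degree.

\begin{lma}
Let $G$ be a simple graph on $n$ vertices, with maximum degree $\Delta=k+x$, where $k$ and $x$ are positive integers. If $G$ is $k$-degenerate, then $\mad(G)\leq\Delta-x^2/(2n)$. If $G$ has treedepth at most $k$, then $\mad(G)\leq\Delta-x^2/(4\Delta)$.
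\label{mad-bounds}
\end{lma}
\begin{proof}
Let $H$ be a subgraph of $G$ with $h\geq1$ vertices. Suppose first that $G$ is $k$-degenerate, and remove the vertices of $H$ one at a time, always choosing one with at most $k$ remaining neighbours. The $j^{th}$ vertex removed has degree at most $k+j-1$ in $H$, so
$$\sum_{v\in V(H)}(\Delta-d_H(v))\geq\sum_{j=1}^{\min\{h,x\}}(x-j+1)\geq\frac{x\min\{h,x\}}{2}.$$
Since $n\geq\max\{h,x\}$, dividing by $h$ gives the first bound.

Now suppose that $G$ has treedepth at most $k$. Then so does $H$; fix a rooted forest on $V(H)$ that shows this. Call a vertex \emph{small} if it has at most $x/2$ proper descendants, and \emph{large} otherwise. A small vertex has degree at most $k+x/2=\Delta-x/2$ in $H$.

Consider the large vertices that have no large proper descendant. Each has more than $x/2$ small descendants, and no two of them have a descendant in common. Every large vertex lies on the path from one of them to a root. So there are at most $2k/x$ times as many large vertices as small ones, and the proportion of small vertices is at least $x/(x+2k)\geq x/(2\Delta)$. The second bound follows.
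\end{proof}

\begin{proof}[Proof of Theorem \ref{width-thm}]
We have $x=\Delta-k\geq\epsilon\Delta/(1+\epsilon)$. By Lemma \ref{mad-bounds}, there is $c>0$, depending only on $\epsilon$, such that $\Delta-\mad(G)$ is at least $c\Delta^{7/8}\log^4\Delta$ in the first case and at least $c\Delta$ in the second. For large $\Delta$, both bounds exceed $(\log n)^{1/8}\Delta^{7/8}\log^3\Delta$ in the stated ranges of $n$, so Theorem \ref{main} applies. The last assertion follows in the same way from Theorem \ref{ordinary}.
\end{proof}

\section{Conclusions and Open Problems}

We have shown that, for simple graphs with $\Delta$ large and at least $(\log n)^{1+\epsilon}$, the List Edge Colouring Conjecture can fail only if some subgraph has average degree $(1-o(1))\Delta$. The maximum average degree can be computed in polynomial time, so the graphs covered by Theorem \ref{main} can be recognised efficiently. On these graphs the two problems \textsc{List Edge Chromatic Number} and \textsc{List Total Chromatic Number} studied in \cite{meeks16} are thus solved with no bound on the treewidth.

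The most immediate question is whether the factor involving $n$ can be removed from Theorem \ref{main}. It is needed only to find an even partition, but such a partition need not exist when $n$ is exponential in $\Delta$: if every $\Delta$-subset of a set of $2\Delta$ colours is used as a list, then some list misses some class entirely. Removing the factor would therefore require a different way of sharing out the colours.

We have made no attempt to optimise the exponent $7/8$. The conjectures of Vizing and Goldberg, together with the List Edge Colouring Conjecture, suggest that a difference of $1$ between $\Delta$ and $\mad(G)$ should suffice for the list edge chromatic number of a simple graph. It would also be interesting to treat multigraphs whose multiplicity is comparable with $\Delta$, and to decide whether the first part of Theorem \ref{width-thm} holds for graphs of arbitrary order.

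\end{document}
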